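\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\hyp}{\mathbf H^3}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\title{Higher-dimensional Reidemeister torsion and hyperbolic volume,\\ without analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
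We give a direct proof of the theorem of M\"uller and of Menal-Ferrer and Porti that the
$n$-dimensional Reidemeister torsion of a finite-volume hyperbolic $3$-manifold satisfies
$\log|\cT_n(M,\eta)|\sim-n^2\Vol(M)/4\pi$. The torsion is computed from a single cover of $M$ by balls and
cusps. Up to a factor $e^{O(n)}$, it is an alternating product of Gram determinants of polynomials,
and the volume arises from these by inclusion--exclusion. Closed and cusped manifolds, both parities of $n$
and all spin structures are treated together. Analytic torsion, trace formulas, zeta functions and
Dehn filling are not used.
\end{abstract}

\section{Introduction}

Consider a connected, oriented, complete hyperbolic $3$-manifold $M$ of finite volume, with peripheral tori
$T_1,\dots,T_l$, where $l\geq0$. A spin structure $\eta$ lifts the holonomy to $\SL(2,\C)$, and the
$(n-1)$-th symmetric power of the lift is a representation
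\[
\rho_n\colon\pi_1M\to\SL(n,\C),\qquad n\geq2.
\]
Fix non-zero classes $\theta_i\in\coh_1(T_i;\Z)$. Whenever $\rho_n(\pi_1T_i)$ has a non-zero fixed vector, choose one and call it
$w_i$; it is unique up to scale. Then the classes
\begin{equation}\label{eq:bases}
[w_i\otimes\theta_i]\in\coh_1(M;\rho_n),\qquad [w_i\otimes T_i]\in\coh_2(M;\rho_n)
\end{equation}
form a basis of $\coh_*(M;\rho_n)$. This was shown by P.~Menal-Ferrer and J.~Porti in \cite{MP14}, and it will
also come out of our argument. The Reidemeister torsion in this basis is written $\tau(M;\rho_n;\{\theta_i\})$.
It does not change when $w_i$ is rescaled, since $w_i$ occurs once in each of two consecutive degrees.
The normalized torsions of \cite{MP14} are
\[
\cT_{2k+1}(M)=\frac{\tau(M;\rho_{2k+1};\{\theta_i\})}{\tau(M;\rho_3;\{\theta_i\})},\qquad
\cT_{2k}(M,\eta)=\frac{\tau(M;\rho_{2k};\{\theta_i\})}{\tau(M;\rho_2;\{\theta_i\})}.
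\]
Our purpose is to give a simple proof of the following result.

\begin{thma}
For every $M$ as above and every spin structure $\eta$,
\[
\lim_{k\to\infty}\frac{\log|\cT_{2k+1}(M)|}{(2k+1)^2}
=\lim_{k\to\infty}\frac{\log|\cT_{2k}(M,\eta)|}{(2k)^2}=-\frac{\Vol(M)}{4\pi}.
\]
\end{thma}

The closed case is due to W.~M\"uller \cite{Mul12}. The cusped case is the main theorem of
\cite{MP14} (Theorem~7.1 there), where the second limit is stated for acyclic spin structures.

Let us recall what the earlier proofs involve. M\"uller replaces the Reidemeister torsion by the Ray--Singer
torsion, by means of his extension of the Cheeger--M\"uller theorem \cite{Mul93}. He then uses Wotzke's
expression of the latter as a value of a Ruelle zeta function, and functional equations that come from the Selberg trace
formula. J.-M.~Bismut, X.~Ma and W.~Zhang \cite{BMZ} obtain the asymptotics of the Ray--Singer torsion of closed
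manifolds by local index theory instead. Menal-Ferrer and Porti apply M\"uller's formula to the Dehn fillings of $M$,
and pass to the limit with surgery formulas and a continuity theorem for the complex-length spectrum; see also
\cite{BDHP}. Another route in the cusped case is to regularize the analytic torsion \cite{MuP} and
compare it with the Reidemeister torsion \cite{MR}. All the proofs we know of thus go through analytic torsion.

Here we work with a finite-dimensional complex. We cover $M$ by its cusps and finitely many round balls, and
compute the torsion from the \v Cech complex of flat sections (Section~\ref{sec:torsion}). Each bounded component $Q$ of an
intersection of members of the cover contributes a copy of $\C^n$ in some degree $\deg Q$. Integration over $Q$ defines an inner product
on this copy, with determinant $\Gram_n(Q)$. We attach to $Q$ a number $\cE(Q)$, an explicit integral over the sphere at infinity, and
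prove three formulas:
\begin{align*}
\log|\tau(M;\rho_n;\{\theta_i\})|&=\tfrac12\sum_Q(-1)^{\deg Q}\log\Gram_n(Q)+O(n),\\
\log\Gram_n(Q)&=-n^2\cE(Q)+O(n\log n),\\
\Vol(M)&=2\pi\sum_Q(-1)^{\deg Q}\cE(Q).
\end{align*}
The theorem follows by substitution. The first formula (Section~\ref{sec:L2}) holds because $d\gamma=\alpha$ can be solved with $L^2$ bounds
independent of $n$. The one substantial analytic result that we quote is needed here: H\"ormander's
$L^2$ theorem for $\bar\partial$, applied to bounded domains in $\SL(2,\C)$. The other two formulas
(Section~\ref{sec:energy}) are computations on the $2$-sphere. No result of \cite{Mul12} or \cite{MP14} is assumed.

Several ingredients have a history of their own. Lemma~\ref{lem:global} is a quantitative form of the vanishing theorem
of Matsushima--Murakami and Raghunathan \cite{MM,Rag}. Using it, together with square-integrable forms on the cusps,
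to find bases of homology is an idea from \cite{MP12,MP14}. The cusp computation follows the usual pattern for
$L^2$-cohomology \cite{Zuc}. The link between twisted cohomology and Dolbeault cohomology of quotients of $\SL(2,\C)$
appears in \cite{Raj,Akh}. The leading term of the second formula belongs to weighted potential theory, and is a
one-dimensional case of a theorem of Berman and Boucksom \cite{BB}; our upper bound is a variant of an estimate of
Elkies, see \cite{Lang}. Finally, $\cE$ is a Liouville action, and Lemma~\ref{lem:tube} is a version, for non-smooth sets,
of its known relation with renormalized volume \cite{TT,KS}. We prove each of these in the form required.
What we believe to be new is the first formula, and the resulting way of reaching the volume.

\begin{rem}
The papers \cite{Mul12,MP14} also give an exact expression for ratios of torsions in terms of closed geodesics,
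and hence a bounded error term. That expression and its applications to the length spectrum are not reproved here.
\end{rem}

\section{Reidemeister torsion from a cover}\label{sec:torsion}

This section fixes models for hyperbolic space and for $\rho_n$, and then expresses the torsion through a
\v Cech complex. We write $G=\SL(2,\C)$, $K=\operatorname{SU}(2)$ and $m=n-1$. The image of the lifted holonomy is
$\Gamma<G$. Constants, including those in $O(\cdot)$, never depend on $n$.

\subsection{Balls and horoballs}

Write a Hermitian $2\times2$ matrix as $x=x_0\operatorname{Id}+\sum x_i\sigma_i=(x_0,\vec x)$, where
$\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The quadratic form $\det x$ has polarization
$\langle x,y\rangle=x_0y_0-\vec x\cdot\vec y$. We take
\[
\hyp=\{x>0\mid\det x=1\},\qquad\cosh d(x,y)=\langle x,y\rangle,\qquad g\cdot x=gxg^*,
\]
with base point $o=\operatorname{Id}$. Open balls and horoballs are exactly the non-empty sets of the form
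\[
B_p=\{x\in\hyp\mid\langle x,p\rangle<1\},\qquad p\neq0\text{ positive semidefinite}.
\]

\begin{definition}
A \emph{lens} is a non-empty bounded intersection of finitely many sets $B_p$.
\end{definition}

A unit row vector $\xi\in\C^2$ determines the point $u=-(\xi\sigma_i\xi^*)_i$ of the unit sphere $S^2\subset\R^3$.
This identifies $\C\mathbf P^1$ with $S^2$, in such a way that
\begin{equation}\label{eq:hopf}
\xi x\xi^*=x_0-\vec x\cdot u,\qquad|\xi'\xi^*|^2=\frac{1+u\cdot u'}2,\qquad|\det(\xi,\xi')|^2=\frac{1-u\cdot u'}2.
\end{equation}
Let $\nu$ be the area measure of $S^2$ divided by $4\pi$. For $x\neq0$ positive semidefinite, put
\[
b_x(u)=\log(x_0-\vec x\cdot u).
\]
As a function of $x\in\hyp$ this is a Busemann function, so it is $1$-Lipschitz.

\subsection{The flat bundle}

Let $V_n$ be the space of homogeneous polynomials of degree $m$ in the row vector $v=(X,Y)$, with the action
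$(gP)(v)=P(vg)$. For $x\in\hyp$ set
\begin{equation}\label{eq:norm}
|P|_x^2=\int_{S^2}|P(\xi)|^2e^{-(m+2)b_x(u)}\,d\nu(u).
\end{equation}
Polar coordinates show that this equals $\int_{\C^2}|P(v)|^2e^{-vxv^*}dv$ up to a factor depending only on $n$.
Therefore $|gP|_{g\cdot x}=|P|_x$, and \eqref{eq:norm} is a Hermitian metric on the flat bundle
$E_n=\Gamma\backslash(\hyp\times V_n)$ of $\rho_n$. Normalizing the monomials $X^{m-k}Y^k$ gives a basis
$e_0,\dots,e_m$ of $V_n$ that is orthonormal at $o$.

\begin{definition}
For a lens $Q$, let $\Gram_n(Q)$ be the determinant, in the basis $(e_k)$, of the Hermitian form
$P\mapsto\int_Q|P|^2_x\,d\Vol(x)$.
\end{definition}

As $G$ acts on $V_n$ with determinant one, $\Gram_n(gQ)=\Gram_n(Q)$ for all $g\in G$.

\subsection{The \v Cech complex}

Take open horospherical cusp neighbourhoods $U_1,\dots,U_l$ with disjoint closures, and call their union $U_\infty$.
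Add embedded open balls $U_{l+1},\dots,U_{l'}$ to obtain a cover of $M$. The lifts of the $U_a$ are a locally
finite cover of $\hyp$ by balls and horoballs, and modulo $\Gamma$ only finitely many families of lifts have a common point.
So, after shrinking all the $U_a$ by a sufficiently small amount, we may assume that
\emph{a family of lifts has a common point whenever their closures do}.

\begin{definition}
A \emph{piece} of degree $q$ is a component of $U_{a_0}\cap\dots\cap U_{a_q}$, where $a_0<\dots<a_q$ and $a_q>l$,
labelled by these indices.
\end{definition}

The condition $a_q>l$ excludes only the cusps themselves. There are finitely many pieces. Each lifts isometrically to a lens,
with which we identify it. Let
\[
A_n^q=\bigoplus_{\deg Q=q}\coh^0(Q;E_n)=\bigoplus_{\deg Q=q}V_n,
\]
with the \v Cech differential $\delta$ and with the basis $(e_k)$ in each summand.

Our convention for torsion is that of \cite{Mil66,MP14}. For a chain complex with bases $c_q$ and homology bases $h_q$ it is
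$\prod_q[\partial s_{q+1},h_q,s_q/c_q]^{(-1)^q}$, where $s_q$ is a basis of a complement of the cycles and the bracket is the determinant
of the change of basis. A cochain complex is regarded as a chain complex by moving degree $q$ to degree $3-q$.

\begin{lemma}\label{lem:cech}
There are natural isomorphisms $\coh^q(A_n)\cong\coh^q(M,U_\infty;E_n)\cong\coh_{3-q}(M;\rho_n)$, the second being
Poincar\'e--Lefschetz duality. For corresponding bases of these groups, the torsions of $A_n$ and of $(M,\rho_n)$ agree up to sign.
\end{lemma}

\begin{proof}
In this proof we truncate $M$ and its cusps along horospherical tori lying beyond all the balls. The sets
$\overline U_a$ are semianalytic, so they are subcomplexes of some triangulation \cite{Loj}. In dimension three all triangulations are
combinatorial and equivalent \cite{Moi}, so we may use this one to compute the torsion. Let $F$ be the total complex of the
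\v Cech double complex $\bigoplus_QC^*(\overline Q;E_n)$ of simplicial cochains. Restriction of cochains and inclusion of flat sections give chain maps
\[
C^*(M,\overline U_\infty;E_n)\longrightarrow F\longleftarrow A_n.
\]
Filter the mapping cone of the first by the dimension of simplices. A simplex $\sigma$ contributes $V_n$ tensored with
the cochain complex of the abstract simplex on $\{a\mid\sigma\subset\overline U_a\}$. This complex is taken relative to the cusp vertex if
$\sigma\subset\overline U_\infty$, and is augmented otherwise. Filter the cone of the second map by \v Cech degree. A piece $Q$
contributes $V_n$ tensored with the augmented cochain complex of the convex set $\overline Q$.

Up to changes of basis of determinant one, each contribution is thus $V_n$ tensored with a based acyclic complex over $\Z$, and has torsion
$\pm1$. By multiplicativity \cite[\S3]{Mil66}, both maps are quasi-isomorphisms that preserve torsion up to sign.

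Finally, put $M_0=M\setminus U_\infty$. Then $C^*(M,\overline U_\infty;E_n)=C^*(M_0,\partial M_0;E_n)$. Passing to dual cells identifies this
based complex with the chain complex of a spine onto which $M_0$ collapses, as in \cite{Mil62}.
\end{proof}

\section{Square-integrable cohomology}\label{sec:L2}

Our goal in this section is to reduce the torsion to Gram determinants.

\begin{proposition}\label{prop:reduction}
For all $n\geq2$ the classes \eqref{eq:bases} form a basis of $\coh_*(M;\rho_n)$, and
\[
\log|\tau(M;\rho_n;\{\theta_i\})|=\frac12\sum_Q(-1)^{\deg Q}\log\Gram_n(Q)+O(n),
\]
the sum being over all pieces.
\end{proposition}

It is convenient to treat all $n$ at once. For an open set $W\subset M$, let $\cL(W)$ be the complex of sequences
$(\alpha_n)_{n\geq2}$, where $\alpha_n$ is an $E_n$-valued form on $W$ and
\[
\sum_n\left(\|\alpha_n\|^2_{L^2(W)}+\|d\alpha_n\|^2_{L^2(W)}\right)<\infty.
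\]
Here $d$ is the differential of the flat connection, in the sense of distributions. We compute the cohomology of $\cL(W)$ when $W$ is the
manifold, a piece or a cusp. The proposition is deduced in Section~\ref{sec:glue}.

\subsection{Cohomology of the manifold}

\begin{lemma}\label{lem:global}
The complex $\cL(M)$ is exact.
\end{lemma}

\begin{proof}
Put $j=m/2$. The matrices $\sigma_i/2$ give an orthonormal basis of $T_o\hyp$. They act on $V_n$ as Hermitian operators $J_i$, with
$[J_1,J_2]=\sqrt{-1}\,J_3$ and its cyclic permutations, and with $\sum J_i^2=j(j+1)$. At $o$ the flat connection is
$\nabla_i+J_i$, where $\nabla$ is the canonical metric connection of the homogeneous bundle $\hyp\times V_n\cong G\times_KV_n$.
Let $\epsilon_i$ and $\iota_i$ denote exterior and interior multiplication, and let $c_i=\epsilon_i+\iota_i$. Then
\[
d+d^*=D+S,\qquad D=\sum(\epsilon_i-\iota_i)\nabla_i,\qquad S=\sum c_iJ_i.
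\]
Both $D$ and $S$ are symmetric. The endomorphism $S$ is $G$-invariant, hence parallel, and it anticommutes with every
$\epsilon_i-\iota_i$. Thus $DS+SD=0$. The $c_i$ are anticommuting unitary involutions, so
\[
S^2=j(j+1)+\sqrt{-1}\,c_1c_2c_3\,S.
\]
Each eigenvalue $s$ of $S$ therefore satisfies $|s^2-j(j+1)|=|s|$, which forces $|s|\geq j\geq\frac12$. For smooth $\alpha$ with compact support we get
\[
\|(d+d^*)\alpha\|^2=\|D\alpha\|^2+\|S\alpha\|^2\geq\tfrac14\|\alpha\|^2.
\]
On a complete manifold $d+d^*$ is essentially self-adjoint \cite{Che}. Hence any $L^2$ form $\alpha$ can be written as
$d\gamma+d^*\gamma$ with $\|\gamma\|\leq2\|\alpha\|$, where $d^*\gamma$ is orthogonal to all closed $L^2$ forms.
If $\alpha$ is closed, then $d^*\gamma=\alpha-d\gamma$ is closed and so vanishes. The bound is independent of $n$, and the lemma follows.
\end{proof}

\subsection{Cohomology of a piece}

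We use the following form of H\"ormander's theorem \cite{Hor}; see \cite[Ch.~VIII, \S6]{Dem}.

\begin{thma}[H\"ormander]
Let $\Omega$ be a Stein manifold of dimension $r$, with the K\"ahler metric $\sqrt{-1}\,\partial\bar\partial\psi$ of a smooth strictly
plurisubharmonic function $\psi$. If $f$ is a $\bar\partial$-closed $(r,q)$-form, $q\geq1$, with $\int|f|^2e^{-\psi}<\infty$, then
$f=\bar\partial v$ for some $v$ with $\int|v|^2e^{-\psi}\leq\int|f|^2e^{-\psi}$.
\end{thma}

\begin{lemma}\label{lem:local}
If $Q$ is a piece, then $\coh^q(\cL(Q))=0$ for $q\geq1$.
\end{lemma}

\begin{proof}
Let $\varpi\colon G\to\hyp$ be the map $g\mapsto gg^*$, and let $\Omega=\varpi^{-1}(Q)$. For $p$ positive semidefinite,
$g\mapsto\langle gg^*,p\rangle$ is a non-negative Hermitian form on the space $\C^4$ of all matrices. So $\Omega$ is the intersection
of the closed submanifold $G\subset\C^4$ with a convex open set, and it is Stein.

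Apply the theorem with $\psi=\operatorname{trace}gg^*$, using an invariant holomorphic volume form of $G$ to identify $(0,q)$-forms with $(3,q)$-forms.
Since $\Omega$ is relatively compact in $G$, dropping the weight and passing to a left $G$-invariant, right $K$-invariant Hermitian
metric only changes the constant. Thus there is $c=c(Q)$ such that each $\bar\partial$-closed $L^2$ form $f$ of type $(0,q)$ on $\Omega$ is $\bar\partial v$
with $\|v\|\leq c\|f\|$. Working coordinate by coordinate, the \emph{same} $c$ serves for forms with values in $(V_n,|\cdot|_o)$.

To a $V_n$-valued $q$-form $\alpha$ on $Q$ associate the form
\[
\hat\alpha=g^{-1}\cdot(\varpi^*\alpha)^{0,q}
\]
on $\Omega$, where $g^{-1}$ acts on the values at the point $g$. Because $\mathfrak{sl}(2,\C)=\mathfrak{su}(2)\oplus\sqrt{-1}\,\mathfrak{su}(2)$,
the differential of $\varpi$ maps $T^{0,1}_gG$ isomorphically onto $T_{\varpi(g)}\hyp\otimes\C$. It follows that $\alpha\mapsto\hat\alpha$ is a bijection
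onto the $(0,q)$-forms fixed by the unitary action $f\mapsto k\cdot R_k^*f$ of $K$, where $R_k$ is right translation.
By invariance of the metrics, it multiplies $L^2$ norms by a constant independent of $n$. As the representation $V_n$ is holomorphic,
\[
\bar\partial\hat\alpha=\widehat{d\alpha}.
\]
Given a closed $L^2$ form $\alpha$, solve $\bar\partial v=\hat\alpha$ and average $v$ over $K$. The average is $\hat\gamma$ for a form $\gamma$ with
$d\gamma=\alpha$ and $\|\gamma\|\leq c'\|\alpha\|$, where $c'$ depends only on $Q$.
\end{proof}

\subsection{Cohomology of the cusps}

Fix a cusp $U_i$, and put $g_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. After a conjugation, its group is
$\{\chi(\lambda)g_\lambda\mid\lambda\in\Lambda\}$, for a lattice $\Lambda\subset\C$ and a character $\chi\colon\Lambda\to\{\pm1\}$, and its points are
\[
g_z\operatorname{diag}(e^{s/2},e^{-s/2})\cdot o,\qquad z\in\C/\Lambda,\quad s>0.
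\]
The metric is $ds^2+e^{-2s}|dz|^2$. At the point $(z,s)$ the vectors $g_ze_k$ are orthogonal, of norm $e^{(k-m/2)s}$.
On $V_n$ we have $g_z=e^{zN}$, where $N=X\,\partial/\partial Y$ satisfies
\[
Ne_k=\sqrt{k(m-k+1)}\;e_{k-1}.
\]
So $E_n$ has a non-zero flat section over $U_i$ exactly when $\chi^m=1$, and such a section is a multiple of $e_0$. In that case let
$w_{i,n}$ be the positive multiple with $\|w_{i,n}\|_{L^2(U_i)}=1$.

The Poincar\'e dual of $\theta_i$ on $T_i$ is represented by a form $\beta_i=\bar t_i\,dz+t_i\,d\bar z$ with a constant $t_i\neq0$.
Integrating in $s$ shows that $\|w_{i,n}\beta_i\|^2$ is a fixed positive multiple of $(m+2)/m$, so it is bounded above and away from zero.

Let $H_n^0$ and $H_n^1$ be spanned by the $w_{i,n}$ and the $w_{i,n}\beta_i$ respectively, over all cusps where these are defined,
and declare these bases orthonormal. The Hilbert sum $\mathcal H$ of the $H_n$ is a subcomplex of $\cL(U_\infty)$ with zero differential.

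\begin{lemma}\label{lem:cusp}
The inclusion $\mathcal H\subset\cL(U_\infty)$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
Work on one cusp, and write forms as $g_zf$. Then $f(z+\lambda,s)=\chi(\lambda)^mf(z,s)$, and the differential becomes
\[
d=ds\wedge\partial_s+dz\wedge(\partial_z+N)+d\bar z\wedge\partial_{\bar z}.
\]
Expand $f$ in the Fourier modes $e^{\sqrt{-1}\operatorname{Re}(\bar\zeta z)}$. These are orthogonal and preserved by $d$, and $\zeta$ stays in
a lattice independent of $n$. Contraction $\iota_{\bar z}$ with $\partial/\partial\bar z$ has norm at most $1$, and
\[
d\iota_{\bar z}+\iota_{\bar z}d=\partial_{\bar z}=\sqrt{-1}\,\zeta/2.
\]
So the modes $\zeta\neq0$ have a contracting homotopy bounded uniformly in $\zeta$ and $n$.

The mode $\zeta=0$ occurs only if $\chi^m=1$, and on it $d=ds\wedge\partial_s+dz\wedge N$. Define
$N'e_{k-1}=e_k/\sqrt{k(m-k+1)}$ for $1\leq k\leq m$, and $N'e_m=0$. The operator $h=N'\iota_z$ has norm at most $1$, because the pointwise norms of
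$N'$ and $\iota_z$ are at most $e^s$ and $e^{-s}$. Now $dh+hd$ equals $NN'$ on terms containing $dz$, and $N'N$ on the others. Therefore
$1-dh-hd$ is the projection onto the four subcomplexes of forms $(f_0(s)+f_1(s)\,ds)\wedge\omega$, with $\omega$ as follows:
\[
\begin{array}{c|cccc}
\omega&e_0&e_0\,d\bar z&e_m\,dz&e_m\,dz\wedge d\bar z\\\hline
a&-\frac m2-1&-\frac m2&\frac m2&\frac m2+1
\end{array}
\]
Each is the de Rham complex of $(0,\infty)$ with the measure $e^{2as}ds$, for the value of $a$ shown. As a primitive of $f_1$ take
$\int_0^sf_1$ if $a<0$, and $-\int_s^\infty f_1$ if $a>0$. After conjugation by $e^{as}$, this is convolution with a function of $L^1$ norm
$1/|a|\leq2$, so it is uniformly bounded. Only constant $f_0$ can then contribute to cohomology, and constants are square-integrable
exactly when $a<0$.

Hence the cohomology consists of the square-summable sequences of multiples of $e_0$ and of $e_0\,d\bar z$. The projection fixes $e_0$
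and sends $e_0\beta_i$ to $t_ie_0\,d\bar z$, which proves the lemma.
\end{proof}

\subsection{Reduction to Gram determinants}\label{sec:glue}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Give $A_n$ the $L^2$ inner product of the pieces, and let $\mathcal A$ be the Hilbert sum of the $A_n$. Its differential is a finite
signed sum of restrictions, so it is bounded. Let $\mathcal D$ be the total complex of the \v Cech--de Rham double complex
$\bigoplus\cL(U_{a_0}\cap\dots\cap U_{a_q})$. The pieces form a subcomplex $\mathcal D'$, and we have an exact sequence
\[
0\to\mathcal D'\to\mathcal D\to\cL(U_\infty)\to0.
\]
The cover has a partition of unity that is locally constant outside a compact set, and so has bounded derivatives. The
Mayer--Vietoris argument \cite[\S8]{BT} therefore applies to $\cL$, and gives $\coh^*(\mathcal D)=\coh^*(\cL(M))$. This is zero by
Lemma~\ref{lem:global}. By Lemma~\ref{lem:local}, the inclusion $\mathcal A\subset\mathcal D'$ is a quasi-isomorphism.
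With Lemma~\ref{lem:cusp}, we find that the connecting map is an isomorphism
\begin{equation}\label{eq:connecting}
\mathcal H^q\xrightarrow{\ \cong\ }\coh^{q+1}(\mathcal A)\qquad\text{for all }q\in\Z.
\end{equation}

To make it explicit, choose a primitive $f_{ia}$ of $\beta_i$ on $U_i\cap U_a$ for each cusp $U_i$ and ball $U_a$. These functions are bounded
and independent of $n$. Up to sign, \eqref{eq:connecting} is induced by the maps $\kappa\colon H^q_n\to A_n^{q+1}$ given by
\[
\kappa(w_{i,n})=w_{i,n}\ \text{ on }U_i\cap U_a,\qquad
\kappa(w_{i,n}\beta_i)=(f_{ib}-f_{ia})\,w_{i,n}\ \text{ on }U_i\cap U_a\cap U_b,
\]
and by zero on pieces not labelled by $i$. They are bounded uniformly in $n$.

In $\coh^*(M,U_\infty;E_n)$ these two cocycles represent the coboundaries of $[w_{i,n}]$ and $[w_{i,n}\beta_i]$. Duality turns
the coboundary into the map $\coh_*(T_i;\rho_n)\to\coh_*(M;\rho_n)$. So under Lemma~\ref{lem:cech} they correspond, up to sign, to
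$[w_{i,n}\otimes T_i]$ and $[w_{i,n}\otimes\theta_i]$. The $n$-th summand of \eqref{eq:connecting} now says that \eqref{eq:bases} is a basis.

Form the mapping cone $\tilde A_n^q=A_n^q\oplus H_n^q$, with differential $(a,h)\mapsto(\delta a+\kappa h,0)$. It is exact. By the definition of torsion, its
torsion in the given bases is, up to sign, that of $A_n$ with the cohomology basis supplied by $\kappa$. By Lemma~\ref{lem:cech} this is $\pm\tau(M;\rho_n;\{\theta_i\})$.

By \eqref{eq:connecting}, the Hilbert sum of all the $\tilde A_n$ is also exact. Its differential is bounded, and has closed range by exactness.
The open mapping theorem shows that it is bounded below on the orthogonal complement of its kernel. Consequently
\emph{the non-zero singular values of the differentials of all the $\tilde A_n$ lie in one interval $[c^{-1},c]$}.
In orthonormal bases, the modulus of the torsion of $\tilde A_n$ is an alternating product of $O(n)$ such values, so its logarithm is $O(n)$.
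Returning to the basis $(e_k)$ in the summand of a piece $Q$ multiplies the modulus by $\Gram_n(Q)^{1/2}$ if $\deg Q$ is even, and by
$\Gram_n(Q)^{-1/2}$ if it is odd.
\end{proof}

\section{The energy of a lens}\label{sec:energy}

We now show that a single quantity governs both the Gram determinants and the volume. In this section $\nabla$ and
$\Delta=\operatorname{div}\nabla$ refer to the unit sphere.

\begin{definition}
The \emph{support function} and the \emph{energy} of a lens $Q$ are
\[
\phi(u)=\min_{y\in\overline Q}b_y(u),\qquad\cE(Q)=\int_{S^2}\left(\phi-\tfrac12|\nabla\phi|^2\right)d\nu.
\]
\end{definition}

The integral makes sense because $\phi$, a minimum of uniformly Lipschitz functions, is Lipschitz.

\begin{proposition}\label{prop:gram}
For every lens $Q$ we have $\log\Gram_n(Q)=-n^2\cE(Q)+O(n\log n)$.
\end{proposition}

\begin{proposition}\label{prop:volume}
Summing over all pieces, we have $\Vol(M)=2\pi\sum_Q(-1)^{\deg Q}\cE(Q)$.
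\end{proposition}

The next two subsections prove these in turn.

\subsection{Gram determinants}

\begin{lemma}\label{lem:support}
The support function of a lens satisfies $0\leq1+\Delta\phi\leq c$ as a distribution, for some constant $c$.
\end{lemma}

\begin{proof}
For $p$ positive definite, differentiation gives $1+\Delta b_p=e^{-2b_p}\det p$. By a decreasing limit,
$1+\Delta b_p\geq0$ for semidefinite $p\neq0$ as well. Recall that a lower bound on the Laplacian passes to a supremum of functions, and an upper bound to an infimum,
when the result is continuous. (Locally, subtract a smooth function with constant Laplacian and use the mean value inequality.)
Since $\overline Q$ is compact, this gives the upper bound. For the lower bound it suffices to find, for each $u_0\in S^2$, a function
$b_p+\text{const}$ that is at most $\phi$ and equals $\phi$ at $u_0$.

Write $Q=B_{p_1}\cap\dots\cap B_{p_r}$, and consider the convex set of Hermitian matrices
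\[
Z=\{x>0\mid\det x\geq1,\ b_x(u_0)<\phi(u_0)\}.
\]
Its image under $x\mapsto(\langle x,p_i\rangle)_i$ misses $(-\infty,1)^r$. Otherwise $x/\sqrt{\det x}$ would be a point of $Q$ contradicting the
definition of $\phi(u_0)$. Separating these two convex sets, we obtain a convex combination $p$ of the $p_i$ with $\langle x,p\rangle\geq1$ on $Z$.
Then $B_p$ contains $Q$ and misses $Z$. So $\inf_{x\in B_p}b_x\leq\phi$, with equality at $u_0$.

It remains to see that this infimum is $b_p+\text{const}$. The function
\[
\ell\mapsto\inf_{x\in B_p}\log\frac{\langle x,\ell\rangle}{\langle p,\ell\rangle}
\]
is defined on the null rays $\R_+(1,u)$ that do not contain $p$. It is invariant under the stabilizer of $p$ in $G$, which acts transitively on these rays.
Hence it is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gram}]
By \eqref{eq:norm}, $\Gram_n(Q)$ is the determinant of the form $\int|P|^2W_n\,d\nu$, where $W_n(u)=\int_Qe^{-(m+2)b_x(u)}d\Vol(x)$.
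As $Q$ is bounded, open and convex, a ball of radius $1/n$ centred in $\overline Q$ meets $Q$ in volume at least a constant times $n^{-3}$.
Since $b_x(u)$ is $1$-Lipschitz in $x$, there are $c_1,c_2>0$ with
\[
c_1n^{-3}e^{-m\phi}\leq W_n\leq c_2e^{-m\phi}.
\]
Replacing $W_n$ by $e^{-m\phi}$ therefore changes the logarithm of the determinant by $O(n\log n)$.

For any $n$ functions $P_a$ and any measure $\sigma$, expanding the determinants gives Andr\'eief's identity
$\det(\int P_a\overline{P_b}\,d\sigma)=\frac1{n!}\int|\det P_a(\xi_i)|^2d\sigma^{\otimes n}$.
For the basis $(e_k)$, the inner determinant is a constant times the Vandermonde product $\prod_{i<j}\det(\xi_i,\xi_j)$. For $\sigma=\nu$ the left
side is $1$. Using \eqref{eq:hopf}, we obtain
\[
\log\Gram_n(Q)=\log I_n(\phi)-\log I_n(0)+O(n\log n),
\]
where
\[
I_n(\phi)=\int e^{\Phi}d\nu^{\otimes n},\qquad\Phi=\sum_{i<j}k(u_i,u_j)-m\sum_i\phi(u_i),\qquad k(u,u')=\log\frac{1-u\cdot u'}2.
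\]
It is enough to prove that, for any Lipschitz $\phi$ with $0\leq1+\Delta\phi\leq c$ and energy $\cE$,
\begin{equation}\label{eq:gas}
\log I_n(\phi)=-n^2\left(\tfrac12+\cE\right)+O(n\log n).
\end{equation}

Consider the probability measure $\mu=(1+\Delta\phi)\nu\leq c\nu$. Write $\mu(\phi)=\int\phi\,d\mu$ and $k(\mu,\mu')=\iint k\,d\mu\,d\mu'$.
Integration by parts gives $2\cE=\nu(\phi)+\mu(\phi)$. The kernel $k$ is a Green function of the sphere: it has mean $-1$ in each variable, and
$\int k(u,\cdot)\Delta\phi\,d\nu=\phi(u)-\nu(\phi)$. Hence for every probability measure $\sigma$,
\begin{equation}\label{eq:green}
k(\sigma,\mu)=\sigma(\phi)-\nu(\phi)-1,\qquad\text{so}\qquad 2k(\sigma,\mu)-k(\mu,\mu)=2\sigma(\phi)-1-2\cE.
\end{equation}

For the lower bound in \eqref{eq:gas}, use $\nu\geq\mu/c$, Jensen's inequality, and \eqref{eq:green} with $\sigma=\mu$:
\[
\log I_n(\phi)+n\log c\geq\int\Phi\,d\mu^{\otimes n}=\binom n2\big(k(\mu,\mu)-2\mu(\phi)\big)=-\binom n2(1+2\cE).
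\]

For the upper bound, put $t=|\xi'\xi^*|^2$, so that $k=-\sum_{r\geq1}t^r/r$. Let $k_n\geq k$ be the sum of the first $n$ terms. Each $t^r$ is a
positive semidefinite kernel, so $k_n$ is negative semidefinite. Under $\nu$ the variable $t$ is uniform on $[0,1]$, so
$\int(k_n-k)(u,\cdot)\,d\mu\leq c/(n+1)$. Let $\sigma$ be the average of the Dirac masses at $u_1,\dots,u_n$. From $k_n(\sigma-\mu,\sigma-\mu)\leq0$ and
\eqref{eq:green} we get
\[
k_n(\sigma,\sigma)\leq2k_n(\sigma,\mu)-k_n(\mu,\mu)\leq2\sigma(\phi)-1-2\cE+\frac{2c}{n+1}.
\]
Since $-k_n(u,u)\leq1+\log n$, it follows that
\[
\Phi\leq\frac{n^2}2k_n(\sigma,\sigma)+\frac n2(1+\log n)-n(n-1)\sigma(\phi)\leq-n^2\left(\tfrac12+\cE\right)+O(n\log n),
\]
uniformly in $u_1,\dots,u_n$. This proves \eqref{eq:gas}.
\end{proof}

\subsection{Volume}

For a set $Q\subset\hyp$, let $Q^r$ denote its open $r$-neighbourhood in $\hyp$.

\begin{lemma}\label{lem:tube}
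For every lens $Q$, as $r\to\infty$,
\[
\Vol(Q^r)=\frac\pi2e^{2r}\int e^{-2\phi}d\nu-2\pi r+2\pi\cE(Q)+o(1).
\]
\end{lemma}

\begin{proof}
For $r$ large, all the balls of radius $r$ centred at points $y\in\overline Q$ contain $o$. The ray $R\mapsto(\cosh R,u\sinh R)$ leaves
such a ball at a time $R_y=r+O(1)$ determined by
\[
e^{R_y}(y_0-\vec y\cdot u)+e^{-R_y}(y_0+\vec y\cdot u)=e^r+e^{-r}.
\]
Let $y^\perp$ be the component of $\vec y$ orthogonal to $u$. Then $y_0^2-(\vec y\cdot u)^2=1+|y^\perp|^2$ and $|\nabla b_y|=|y^\perp|e^{-b_y}$.
Squaring the equation gives, uniformly in $y$ and $u$,
\[
e^{2R_y}=e^{2r-2b_y}-2|\nabla b_y|^2+O(e^{-2r}).
\]
The set $Q^r$ is star-shaped about $o$, with radial function $R=\max_yR_y$. Thus
\[
e^{2R}-e^{2r-2\phi}=\max_{y\in\overline Q}\left\{e^{2r}\big(e^{-2b_y}-e^{-2\phi}\big)-2|\nabla b_y|^2\right\}+O(e^{-2r}).
\]
The first term in braces is non-positive, and vanishes exactly when $b_y(u)=\phi(u)$. So the right side is uniformly bounded, and in particular
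$R=r-\phi+O(e^{-2r})$. By compactness, the right side tends to the maximum of $-2|\nabla b_y(u)|^2$ over those $y$ with $b_y(u)=\phi(u)$. For such $y$, the
function $b_y-\phi$ has a minimum at $u$. The limit is therefore $-2|\nabla\phi(u)|^2$ wherever $\phi$ is differentiable, that is, almost everywhere.
Now apply dominated convergence to $\Vol(Q^r)=\pi\int(\sinh2R-2R)\,d\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Let $J$ run over the non-empty families of lifts of the $U_a$ whose intersection $U_J\subset\hyp$ is not empty. An open ball $B(x,r)$ is covered by
its intersections with the lifts, and these are finitely many convex open sets. Computing its Euler characteristic from this cover gives
\[
1=\sum_J(-1)^{|J|-1}\,\mathbf 1_{(U_J)^r}(x)\qquad\text{for all }x\in\hyp,\ r>0.
\]
Integrate over a fundamental domain of $\Gamma$. There is one orbit of families $J$ for each piece, with trivial stabilizer, and one for each cusp,
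consisting of single horoballs. The $r$-neighbourhood of a horoball over $U_i$, modulo its stabilizer, has volume $e^{2r}\Vol(U_i)$. Therefore
\[
\Vol(M)=e^{2r}\Vol(U_\infty)+\sum_Q(-1)^{\deg Q}\Vol(Q^r)\qquad\text{for all }r>0.
\]
By Lemma~\ref{lem:tube}, the right side is $ae^{2r}+a'r+2\pi\sum_Q(-1)^{\deg Q}\cE(Q)+o(1)$ for some constants $a$ and $a'$. The left side does not depend on $r$.
So $a=a'=0$, and the constant terms agree.
\end{proof}

\section{Asymptotic behaviour}

We can now prove the theorem of the introduction, with an error term.

\begin{theorem}\label{thm:main}
Let $M$ be a connected, oriented, complete hyperbolic $3$-manifold of finite volume. For any spin structure $\eta$ and any non-zero classes
$\theta_i\in\coh_1(T_i;\Z)$,
\[
\log|\tau(M;\rho_n;\{\theta_i\})|=-\frac{\Vol(M)}{4\pi}\,n^2+O(n\log n).
\]
The same estimate holds for $\log|\cT_n(M,\eta)|$.
\end{theorem}

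\begin{proof}
There are finitely many pieces, so Propositions~\ref{prop:reduction} and~\ref{prop:gram} give
\[
\log|\tau(M;\rho_n;\{\theta_i\})|=-\frac{n^2}2\sum_Q(-1)^{\deg Q}\cE(Q)+O(n\log n).
\]
The sum equals $\Vol(M)/2\pi$ by Proposition~\ref{prop:volume}. Passing to $\cT_n$ subtracts one of two constants, according to the parity of $n$.
\end{proof}

\end{document}
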